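\documentclass{amsart}
\usepackage[hmargin=30mm, vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\inv}{^{-1}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\claim}[2]{\smallskip\noindent$\bullet$ \underline{Claim #1}: \emph{#2}\par}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Diff}{Diff}
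\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\id}{id}

\begin{document}
\renewcommand{\proofname}{{\bf Proof}}

\title[Smooth means and Banach representations]{Smooth means and Banach representations of diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E66, 22E65, 58D05, 43A07}
\keywords{Diffeomorphism group, Banach representation, smooth vector, mean, entropy}

\begin{abstract}
We determine what remains of G\aa rding's theorem for continuous Banach representations of a Lie subgroup $G$ of the diffeomorphism group of a closed manifold. We show that: (a) every identity neighbourhood of $G$ supports a mean whose translates depend smoothly, in norm, on the group element; (b) smooth vectors are dense in reflexive representations and in isometric representations on preduals of von Neumann algebras, and they are weak-$*$ dense in all dual representations; (c) if $G$ is infinite dimensional, it has an isometric representation without nonzero $C^1$-vectors. For an arbitrary $C^0$-regular Lie group with nuclear Lie algebra we show that: (d) in every Banach representation the smooth vectors and the H\"older vectors have the same closure; (e) this closure is the whole space if the space is superreflexive.
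\end{abstract}

\maketitle

\section{Introduction}

A continuous representation $\pi$ of a Lie group $G$ on a Banach space $V$ can be studied through the Lie algebra only if the space $V^\infty$ of vectors with smooth orbit maps is large. For finite dimensional groups, G\aa rding \cite{Ga47} showed that $V^\infty$ is always dense: one integrates an orbit map against a smooth probability density supported near the identity. In infinite dimensions there is no Haar measure, and the theorem itself can fail \cite{BN08}. When smooth vectors exist, and when they are dense, is one of the basic problems listed by K.-H.~Neeb \cite[Introduction, Question~(3)]{Ne10}.

For Banach representations, the positive results known to us concern direct limits of finite dimensional Lie groups (\cite{Si75}; see the discussion in \cite{Ne10}). The other results are about unitary representations. They cover the canonical commutation relations \cite{He72}, direct and projective limits of finite dimensional groups \cite{Da96,Ne10}, and positive energy representations of loop groups and the Virasoro group \cite{Ze15}. Closest to our subject is the work of H.~Shimomura \cite{Sh01}. Using quasi-invariant measures of the type constructed by E.~Shavgulidze \cite{Sha97}, he treats the unitary representations of a diffeomorphism group that extend continuously to the group $\Diff^k(M)$ of $C^k$-diffeomorphisms for some finite $k$.

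The groups $\Diff^k(M)$ are \emph{half-Lie groups}: their translations are smooth on one side only \cite{MN18,BHM25}. T.~Marquis and K.-H.~Neeb derive the Trotter formula for such groups \cite[\S 4.2]{MN18}, following H.~Gl\"ockner \cite{Gl15}. They control a product of many factors through the logarithmic derivative of the concatenated path, so that the number of factors plays no role. They also smooth cocycles of one-parameter groups by averaging \cite[\S 4.3]{MN18}. In the present paper we use a similar control of long products to construct, in infinite dimensions, the objects against which one can average.

\medskip

We now state our results. Let $M$ be a closed manifold. By a \emph{Lie subgroup} of $\Diff(M)$ we mean a closed subgroup $G$, with a Lie group structure inducing the subspace topology, such that the inclusion is smooth and identifies the Lie algebra $\g$ with a closed subspace of $\Vect(M)$. Examples are $\Diff(M)$ itself and the groups of volume preserving, symplectic and contact diffeomorphisms (see \cite[\S 43]{KM97}). Further examples are the gauge groups of principal bundles with compact total space, and in particular the loop groups of compact Lie groups.

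Let $\UC(G)$ be the Banach space of bounded real functions on $G$ that are uniformly continuous for the two-sided uniform structure. Thus for each $\varepsilon>0$ there is an identity neighbourhood $W$ such that $|f(a)-f(b)|\leq\varepsilon$ whenever $a\inv b$ and $ba\inv$ both lie in $W$. The group acts isometrically on $\UC(G)^*$ by $(g.m)(f):=m(f(g\,\cdot))$. A \emph{mean supported in $U\subseteq G$} is a weak-$*$ limit of finitely supported probability measures on $U$. Our first result replaces G\aa rding's smooth densities (see \S\ref{sec:means}).

\begin{thmintro}\label{A}
Let $G$ be a Lie subgroup of $\Diff(M)$. Then every identity neighbourhood supports a mean $m$ for which the map $G\to\UC(G)^*$, $g\mapsto g.m$, is smooth for the norm topology.
\end{thmintro}

A continuous seminorm $p$ on $\g$ defines a length function $\ell_p$ on $G$ (see \S\ref{sec:length}). We say that $v\in V$ has \emph{finite order} if, for some $p$, we have $\pi(s)v\to v$ as $\ell_p(s)\to0$. For $G=\Diff(M)$, this means that the orbit map is continuous for some $C^k$-topology.

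\begin{thmintro}\label{B}
Let $G$ be a Lie subgroup of $\Diff(M)$ and let $\pi$ be a continuous representation of $G$ on a Banach space $V$.
\begin{enumerate}
\item Every $v\in V$ is a norm limit of smooth vectors of $V^{**}$. In particular, $V^\infty$ is dense if $V$ is reflexive.
\item If $\pi$ is isometric and $V$ is the predual of a von Neumann algebra, for instance an $L^1$-space, then $V^\infty$ is dense.
\item The smooth vectors of the dual representation are weak-$*$ dense in $V^*$.
\item In all cases, the closure of $V^\infty$ is the closure of the space of vectors of finite order.
\end{enumerate}
\end{thmintro}

In particular, let $G$ act by automorphisms on a von Neumann algebra, continuously on the predual. Then the smooth elements are $\sigma$-weakly dense in the algebra, and the smooth normal functionals are norm dense in the predual. Some hypothesis is needed for norm density, since G\aa rding's theorem in its original form characterises finite dimensionality (see \S\ref{sec:failure}).

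\begin{thmintro}\label{C}
Every infinite dimensional Lie subgroup of $\Diff(M)$ has a continuous isometric representation on a nonzero Banach space whose only $C^1$-vector is $0$.
\end{thmintro}

Part of our method applies to all \emph{locally $\mu$-convex} Lie groups, a class containing the $C^0$-regular ones. Call $v$ a \emph{H\"older vector} if $\norm{\pi(s)v-v}\leq C\ell_p(s)^\alpha$ whenever $\ell_p(s)\leq1$, for some $p$ and some $C,\alpha>0$. The next two results are proved in \S\ref{sec:holder}, and the first of them is used for Theorem~\ref{A}.

\begin{thmintro}\label{D}
Let $G$ be a locally $\mu$-convex Lie group with nuclear Lie algebra. In every continuous Banach representation of $G$, the smooth vectors and the H\"older vectors have the same closure.
\end{thmintro}

\begin{thmintro}\label{E}
Let $G$ be a locally $\mu$-convex Lie group. In every continuous representation of $G$ on a superreflexive Banach space, the H\"older vectors are dense. If $\g$ is nuclear, the smooth vectors are dense.
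\end{thmintro}

These two theorems apply, for instance, to compactly supported diffeomorphism groups of $\sigma$-compact manifolds and to the Virasoro group (see \cite{Gl15}). Nuclearity cannot be dropped, by \cite{BN08}. We do not know whether ``superreflexive'' can be replaced by ``reflexive'' for all the nuclear groups in Theorem~\ref{E}.

Several tools in the proofs come from elsewhere. That slow growth of entropy produces almost invariant measures is familiar from random walks on groups \cite{KV83}; we apply this to the $\varepsilon$-entropy of a measure \cite{PRR67}. To treat all scales at once, we work at a point where a monotone function is differentiable, as in Struwe's monotonicity trick \cite{St88}. The proof of Theorem~\ref{A} is an iteration of Nash--Moser type \cite{Ham82}, in which errors decrease quadratically in a weak norm while strong norms grow moderately. For a quadratic scheme in groups of diffeomorphisms, compare \cite{Gh93}.

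\section{Preliminaries}

\begin{notation}
Lie groups are modelled on locally convex spaces, as in \cite{Ne06}. All seminorms on $\g$ are assumed continuous. For $\bx=(x_1,\dots,x_k)\in\g^k$ we put $p(\bx):=\prod_i p(x_i)$, which is $1$ if $k=0$, and we let $\Ad(g)$ act on $\bx$ componentwise. Banach spaces are regarded as real. The letter $C$ denotes a constant that may change from line to line.
\end{notation}

\subsection{Length functions}\label{sec:length}
Let $G$ be a Lie group. Fix a diffeomorphism $\kappa$ from an open convex $0$-neighbourhood $\Omega\subseteq\g$ onto an open identity neighbourhood, with $\kappa(0)=1$ and $T_0\kappa=\id$. Write $\delta\gamma$ for the left logarithmic derivative of a curve $\gamma$. For a seminorm $p$ we set
\[
\ell_p(g):=\inf_\gamma\int_0^1p(\delta\gamma(t))\,dt\in[0,\infty],\qquad B_p(t):=\{g\in G\mid \ell_p(g)\leq t\},
\]
where $\gamma$ runs through the piecewise smooth paths from $1$ to $g$. Translating, concatenating and reversing paths gives
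\begin{equation}\label{eq:semigroup}
\ell_p(g\inv)=\ell_p(g),\qquad B_p(t)B_p(t')\subseteq B_p(t+t').
\end{equation}
Hence $d_p(a,b):=\ell_p(a\inv b)$ is a left invariant pseudometric, possibly with infinite values.

\begin{definition}
We call $G$ \emph{locally $\mu$-convex} if every identity neighbourhood contains some $B_p(1)$.
\end{definition}

The term was introduced in \cite{Gl12} for a condition on products in a chart. By \cite{Ha17}, that condition is equivalent to the continuity of the evolution map, on its domain, for the topology of uniform convergence. In particular, it holds for $C^0$-regular groups. It implies our condition. Indeed, given an identity neighbourhood $U$, there is then a $p$ such that every $C^1$-path starting in $1$ with $\sup p(\delta\gamma)\leq2$ ends in $U$. Every piecewise smooth path of $p$-length less than $3/2$ has a reparametrisation of this kind.

\begin{lemma}\label{lem:control}
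Let $G$ be locally $\mu$-convex. For every $p$ there is a $q\geq p$ with $\{q\leq2\}\subseteq\Omega$ such that, for $g\in B_q(1)$, $s\in G$, $x\in\g$ and $q(y),q(z)\leq1$:
\begin{enumerate}
\item $p(\Ad(g)x)\leq q(x)$ and $\ell_p(gsg\inv)\leq\ell_q(s)$;
\item $p(\Ad(g)x-x)\leq\ell_q(g)q(x)$;
\item $d_p(\kappa(y),\kappa(z))\leq q(y-z)$;
\item $\kappa(y+z)=\kappa(y)\kappa(z)r$ for some $r$ with $\ell_p(r)\leq q(y)q(z)$.
\end{enumerate}
We then say that $q$ \emph{controls} $p$. Every larger seminorm also controls $p$.
\end{lemma}
\begin{proof}
By continuity of the adjoint action, there are an identity neighbourhood $U$ and a seminorm $q_0$ with $p\circ\Ad(g)\leq q_0$ for $g\in U$. Choose $q\geq q_0$ with $B_q(2)\subseteq U$ and $q_0([y,x])\leq q(y)q(x)$. Then (1) follows from $\delta(g\gamma g\inv)=\Ad(g)\delta\gamma$. For (2), integrate $\frac{d}{dt}\Ad(\gamma)x=\Ad(\gamma)[\delta\gamma,x]$ along paths of $q$-length less than $2$.

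The map $\theta(y,z):=\kappa(y)\inv.T_y\kappa(z)$ is continuous and linear in $z$. Hence $p(\theta(y,z))\leq q(z)$ for $q(y)\leq1$, if $q$ is large. Applying this to the segment from $y$ to $z$ gives (3).

Finally, let $q_1$ satisfy (3). The map $F(y,z):=\kappa\inv(\kappa(z)\inv\kappa(y)\inv\kappa(y+z))$ is smooth near $(0,0)$ and vanishes if $y=0$ or $z=0$. So $F(y,z)=\int_0^1\!\int_0^1\partial_1\partial_2F(ty,t'z)(y,z)\,dt\,dt'$, and $q_1(F(y,z))\leq q(y)q(z)$ for large $q$. This gives (4).
\end{proof}

By (3), the sets $B_p(t)$ with $t>0$ are identity neighbourhoods.

\subsection{Metric entropy}
For a subset $A$ of a space with pseudometric $d$, let $H_d(A,\varepsilon)$ be the logarithm of the least number of sets of diameter at most $\varepsilon$ needed to cover $A$. We write $H_p$ for $H_{d_p}$.

\begin{lemma}\label{lem:nuclear}
Let $G$ be locally $\mu$-convex and $\g$ be nuclear. Given $p$ and $\eta>0$, for all sufficiently large $q$ we have $H_p(B_q(1),\varepsilon)\leq C\varepsilon^{-\eta}$ for $0<\varepsilon\leq1$.
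\end{lemma}
\begin{proof}
This is the group version of an estimate of Mityagin \cite{Mi61}. Let $p_1$ be a Hilbert seminorm controlling $p$, and fix $n>1/\eta$. By composing Hilbert--Schmidt linking maps, we find a Hilbert seminorm $p_2\geq p_1$ whose linking map to $p_1$ has singular values $O(j^{-n})$. Thus $\{p_2\leq1\}$ lies within $p_1$-distance $\varepsilon/4$ of a $p_1$-ball of radius $1$ and dimension $O(\varepsilon^{-1/n})$. Its $p_1$-entropy is therefore $O(\varepsilon^{-1/n}\log(2/\varepsilon))$. Now choose $q$ with $B_q(1)\subseteq\kappa(\{p_2\leq1\})$ and use Lemma~\ref{lem:control}(3).
\end{proof}

\subsection{Representations}\label{sec:rep}
A representation $\pi$ of $G$ on a Banach space $V$ is \emph{continuous} if the action map $G\times V\to V$ is continuous. Then $\norm{\pi(g)}$ is bounded on an identity neighbourhood. We put $\Delta(s):=\pi(s)-\id$, and we let $K(U,v)$ be the closed convex hull of $\pi(U)v$. Note that
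\begin{equation}\label{eq:hull}
w\in K(U_1,v)\ \Longrightarrow\ K(U_2,w)\subseteq K(U_2U_1,v).
\end{equation}

Call $u\in V$ \emph{differentiable} if there is a continuous linear map $\g\to V$, $x\mapsto d\pi(x)u$, such that $\frac{d}{dt}\big|_{t=0}\pi(\gamma(t))u=d\pi(\gamma'(0))u$ for all smooth curves with $\gamma(0)=1$. Every $C^1$-vector is differentiable. For a differentiable $u$ and a path $\gamma$ starting in $1$,
\begin{equation}\label{eq:ftc}
\Delta(\gamma(t))u=\int_0^t\pi(\gamma(\tau))\,d\pi(\delta\gamma(\tau))u\,d\tau .
\end{equation}
If $G$ is locally $\mu$-convex, it follows that differentiable vectors are H\"older vectors.

Let $V^k$ be the space of all $w$ for which $D_\bx w:=d\pi(x_1)\cdots d\pi(x_i)w$ is defined for all $i\leq k$ and is continuous in $\bx\in\g^i$. Here $V^0=V$, and $D_\bx w=w$ for $i=0$. The space $V^k$ is invariant, and
\begin{equation}\label{eq:Ad}
D_\bx\pi(g)w=\pi(g)D_{\Ad(g\inv)\bx}w .
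\end{equation}
Every $w\in\bigcap_kV^k$ is smooth (cf.\ \cite[\S3]{Ne10}). Indeed, the maps $f_i(g,\bx):=\pi(g)D_\bx w$ on $G\times\g^i$ are continuous and multilinear in $\bx$. The derivative of $f_i$ in the direction $g.x_0\in T_gG$ is $f_{i+1}(g,(x_0,\bx))$. By induction on $n$, all $f_i$ are $C^n$.

\subsection{Diffeomorphism groups}\label{sec:diff}
Embed $M$ in some $\RR^D$, and view diffeomorphisms and vector fields as maps $M\to\RR^D$, with increasing $C^k$-norms $\norm{\cdot}_k$, $k\geq1$. We use the standard estimates
\begin{equation}\label{eq:tame}
\norm{u\circ g}_k\leq C(\norm{u}_k+\norm{u}_1\norm{g}_k),\qquad \norm{g\inv}_k\leq C(1+\norm{g}_k)
\end{equation}
for $u\in C^\infty(M,\RR^D)$ and $g\in\Diff(M)$ (see \cite[Appendix~A]{Ho76} and \cite[\S II.2]{Ham82}). The constants depend on $k$ and on bounds for $\norm{g}_1$ and $\norm{g\inv}_1$. For $k=1$, the first estimate needs no such bounds.

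Let $p_k:=c\norm{\cdot}_k$ on $\Vect(M)$, where $c>0$. \emph{Integer subscripts in $\ell_k,B_k,d_k,H_k$ always refer to $p_k$ and to the full group $\Diff(M)$.} Since $\ell_k$ is symmetric, $\ell_k(g)$ is the infimum of $\int_0^1p_k(\xi_t)\,dt$ over the time dependent vector fields whose flow
\begin{equation}\label{eq:flow}
g_t=\id+\int_0^t\xi_\tau\circ g_\tau\,d\tau
\end{equation}
satisfies $g_1=g$. By Gronwall's lemma, $B_1(1)$ shrinks to $\id$ in the $C^1$-topology as $c\to\infty$. Let $\Pi$ be the projection of a tubular neighbourhood onto $M$. We fix $c$ so large that, for $g,h\in B_1(1)$ and $t\in[0,1]$, the maps $\Pi\circ((1-t)g+th)$ lie in a closed $C^1$-neighbourhood of $\id$ consisting of diffeomorphisms with uniformly $C^1$-bounded inverses. Put $N_k(g):=1+\norm{g}_k$.

\begin{lemma}\label{lem:tame}
For each $k\geq1$ there is a constant $C_k\geq1$ such that the following hold.
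\begin{enumerate}
\item $\norm{g-\id}_k\leq C_k\ell_k(g)$ for $g\in B_k(1)$.
\item $N_k(g\inv)\leq C_kN_k(g)$ for $g\in B_1(1)$, and $N_k(g_1\cdots g_n)\leq C_k\sum_iN_k(g_i)$ whenever $\sum_i\ell_1(g_i)\leq1$.
\item $\ell_k(g^{\pm1}sg^{\mp1})\leq C_kN_{k+1}(g)^{C_k}\ell_k(s)$ for $g\in B_1(1)$ and $s\in\Diff(M)$.
\item For each $\eta>0$ there are $K>k$ and $C$ such that
\[
H_k(\{g\in B_1(1)\mid N_K(g)\leq L\},\varepsilon)\leq C(L/\varepsilon)^\eta\quad\text{for } L\geq1\geq\varepsilon>0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Apply \eqref{eq:tame} and Gronwall's lemma to \eqref{eq:flow}.

(2): The first assertion is in \eqref{eq:tame}. For the second, the products $h_i:=g_i\cdots g_n$ lie in $B_1(1)$, and $h_i=h_{i+1}+(g_i-\id)\circ h_{i+1}$ with $h_{n+1}=\id$. Hence
\[
\norm{h_i}_k\leq(1+C\norm{g_i-\id}_1)\norm{h_{i+1}}_k+C\norm{g_i-\id}_k .
\]
The sum $\sum_i\norm{g_i-\id}_1$ is bounded by (1), and the assertion follows by iteration.

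(3): The chain rule and (2) bound the norm of $\Ad(g^{\pm1})$ on $(\Vect(M),p_k)$ by a polynomial in $N_{k+1}(g)$.

(4): Let $g,h\in B_1(1)$ have $N_{k+1}\leq L$. The path $g_t=\Pi\circ((1-t)g+th)$ has left logarithmic derivative $(Tg_t)\inv\partial_tg_t$. By the chain and product rules,
\begin{equation}\label{eq:lip}
d_k(g,h)\leq CL^{a}\norm{g-h}_k,
\end{equation}
where $a$ and $C$ depend only on $k$. The unit ball of $C^K$ has $C^k$-entropy $O(\varepsilon^{-\dim M/(K-k)})$ by \cite{KT59}. It thus suffices to choose $K$ with $(a+1)\dim M\leq\eta(K-k)$.
\end{proof}

The essential point is that (2) loses no derivative and that its constant does not depend on $n$. This reflects the half-Lie structure of $\Diff^k(M)$.

A Lie subgroup $G$ has a nuclear Lie algebra, and $\ell_k\leq\ell_p$ on $G$ for $p=p_k|_\g$. So $G$ is locally $\mu$-convex by (1). Moreover, (1) and \eqref{eq:lip} justify the description of the vectors of finite order for $\Diff(M)$ given in the introduction.

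\section{Almost invariant measures}\label{sec:entropy}

Let $\Gamma$ be a group with a left invariant pseudometric $d$. For $A\subseteq\Gamma$, let $\Prob(A)$ be the set of finitely supported probability measures on $A$. We write $s\mu$ for the left translate of $\mu$ by $s$.

\begin{definition}
Two measures $\mu,\nu\in\Prob(\Gamma)$ are \emph{$(\delta,\varepsilon)$-close} if there are random elements $a,b$ with laws $\mu,\nu$ such that $d(a,b)\leq\varepsilon$ with probability at least $1-\delta$.
\end{definition}

If such measures are supported in $A$ and $f$ maps $A$ to a Banach space, then
\begin{equation}\label{eq:close}
\norm{\mu(f)-\nu(f)}\leq2\delta\sup_A\norm{f}+\sup\{\norm{f(a)-f(b)}\mid a,b\in A,\ d(a,b)\leq\varepsilon\}.
\end{equation}

Let $H_d(\mu,\varepsilon)$ be the minimum of $-\sum_{P\in\mathcal P}\mu(P)\log\mu(P)$ over the partitions $\mathcal P$ of the support of $\mu$ into sets of diameter at most $\varepsilon$. Then $H_d(s\mu,\varepsilon)=H_d(\mu,\varepsilon)$, and $0\leq H_d(\mu,\varepsilon)\leq H_d(A,\varepsilon)$ for $\mu\in\Prob(A)$.

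\begin{lemma}\label{lem:concave}
For $\mu\in\Prob(\Gamma)$, $s\in\Gamma$ and $\varepsilon>0$, there is a $\delta\geq0$ such that $\mu$ and $s\mu$ are $(\delta,\varepsilon)$-close and
\[
H_d\big(\tfrac12(\mu+s\mu),\varepsilon\big)\geq H_d(\mu,\varepsilon)+\tfrac12\delta^2 .
\]
\end{lemma}
\begin{proof}
Take an optimal partition for $\frac12(\mu+s\mu)$. Let $u,u'$ be the probability vectors that $\mu,s\mu$ induce on it, and put $\delta:=\frac12\norm{u-u'}_{\ell^1}$. The two measures can be coupled so as to fall into the same cell with probability $1-\delta$. The Shannon entropy of $\bar u=\frac12(u+u')$ exceeds the average of the entropies of $u$ and $u'$ by the average of the relative entropies of $u$ and $u'$ with respect to $\bar u$. By Pinsker's inequality, this excess is at least $\frac12\norm{u-\bar u}_{\ell^1}^2=\frac12\delta^2$. Finally, the entropies of $u$ and $u'$ are both at least $H_d(\mu,\varepsilon)$.
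\end{proof}

\begin{lemma}\label{lem:onescale}
Let $1\in R\subseteq\Gamma$, $n\geq1$ and $E>0$ satisfy $H_d(R^n,\varepsilon)\leq E$. Then there is a $\mu\in\Prob(R^{n-1})$ such that $\mu$ and $r\mu$ are $(2\sqrt{E/n},\varepsilon)$-close for every $r\in R$.
\end{lemma}
\begin{proof}
The numbers $a_j:=\sup\{H_d(\mu,\varepsilon)\mid\mu\in\Prob(R^j)\}$ satisfy $0=a_0\leq\dots\leq a_n\leq E$. So $a_{j+1}-a_j\leq E/n$ for some $j<n$. Choose $\mu\in\Prob(R^j)$ with $H_d(\mu,\varepsilon)\geq a_j-E/n$. Since $\frac12(\mu+r\mu)\in\Prob(R^{j+1})$, Lemma~\ref{lem:concave} gives $\frac12\delta^2\leq2E/n$.
\end{proof}

For Lie groups, \eqref{eq:semigroup} allows us to replace the index $j$ by a continuous parameter.

\begin{lemma}\label{lem:allscales}
Let $G$ be locally $\mu$-convex and $\g$ be nuclear. Let $p$ and $\beta\in(0,\frac12)$ be given. For all sufficiently large $q$, there are $C,h_0>0$ and measures $\mu_i\in\Prob(B_q(1))$, $i\geq1$, with the following property. If $h=2^{-n}\leq h_0$, $i\geq1/h$ and $s\in B_q(h)$, then $s\mu_i\in\Prob(B_q(1))$, and $\mu_i$ and $s\mu_i$ are $(Ch^\beta,h^2)$-close for $d_p$.
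\end{lemma}
\begin{proof}
Put $\theta:=1-2\beta$, and let $q$ be as in Lemma~\ref{lem:nuclear} for $\eta=\theta/4$. Then
\[
\Phi(\mu):=\sum_{n\geq0}2^{-\theta n}H_p(\mu,4^{-n})
\]
is bounded on $\Prob(B_q(1))$. The function $a(t):=\sup\{\Phi(\mu)\mid\mu\in\Prob(B_q(t))\}$ is nondecreasing on $[0,1]$, so it is differentiable at some $t\in(0,1)$. Hence there is a constant $A$ with $a(t+h)-a(t)\leq Ah$ for $0<h\leq h_0:=1-t$.

Choose $\mu_i\in\Prob(B_q(t))$ with $\Phi(\mu_i)\geq a(t)-1/i$. For $h,i,s$ as in the statement, $s\mu_i$ is supported in $B_q(t+h)$, so that
\[
\Phi\big(\tfrac12(\mu_i+s\mu_i)\big)-\Phi(\mu_i)\leq(A+1)h .
\]
By Lemma~\ref{lem:concave}, each summand contributes a nonnegative amount to the left side. The $n$-th summand contributes at least $\frac12h^\theta\delta^2$, where $\mu_i$ and $s\mu_i$ are $(\delta,h^2)$-close. Thus $\delta\leq Ch^\beta$.
\end{proof}

\section{From H\"older vectors to smooth vectors}\label{sec:holder}

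Throughout this section, $G$ is locally $\mu$-convex and $\pi$ is a continuous representation of $G$ on a Banach space $V$. Except in \S\ref{sec:super}, we assume that $\g$ is nuclear.

\subsection{H\"older classes}
For $k\geq0$ and $0<\alpha<1$, let $S(k,\alpha,p,C)$ be the convex set of all $w\in V^k$ with
\begin{align}
\norm{D_\bx w}&\leq Cp(\bx)&&\text{for }\bx\in\g^i,\ 0\leq i\leq k,\label{eq:S1}\\
\norm{\Delta(s)D_\bx w}&\leq C\ell_p(s)^\alpha p(\bx)&&\text{for }\bx\in\g^k,\ s\in B_p(1).\label{eq:S2}
\end{align}
Let $V^{k,\alpha}$ be the union of these sets over all $p$ and $C$. The H\"older vectors form the set $\bigcup_\alpha V^{0,\alpha}$.

\begin{lemma}\label{lem:hull}
Let $v\in V^{k,\alpha}$. For all sufficiently large $p$, the representation $\pi$ is bounded on $B_p(2)$, and $K(B_p(1),v)$ is a compact subset of some $S(k,\alpha,p,C)$. The maps $D_\bx$, for $\bx\in\g^i$ and $i\leq k$, are continuous on this subset.
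\end{lemma}
\begin{proof}
Let $v\in S(k,\alpha,p_0,C_0)$, and let $p$ control $p_0$ and be such that $\pi$ is bounded on $B_p(2)$. By \eqref{eq:Ad},
\[
\Delta(s)D_\bx\pi(g)v=\pi(g)\Delta(g\inv sg)D_{\Ad(g\inv)\bx}v .
\]
This and \eqref{eq:Ad} show that $\pi(B_p(1))v\subseteq S:=S(k,\alpha,p,C)$ for some $C$.

By \eqref{eq:ftc} and \eqref{eq:S1}, the estimate \eqref{eq:S2} also holds on $S$ for $\bx\in\g^i$ with $i<k$, with a larger constant. Let $i<k$, and let $\gamma$ be a smooth curve with $\gamma(0)=1$ and $\gamma'(0)=x_0$. Then
\[
\tfrac1t\Delta(\gamma(t))D_\bx w-D_{(x_0,\bx)}w=\frac1t\int_0^t\Big(\pi(\gamma(\tau))D_{(\delta\gamma(\tau)-x_0,\bx)}w+\Delta(\gamma(\tau))D_{(x_0,\bx)}w\Big)d\tau
\]
tends to $0$ as $t\to0$, uniformly in $w\in S$. By induction on $i$, all the maps $D_\bx$ are uniformly continuous on $S$. They therefore extend to $\overline S$, and the extensions satisfy the same limit relations and estimates. So $S$ is closed and contains $K(B_p(1),v)$.

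Finally, $g\mapsto\pi(g)v$ is uniformly continuous on $B_p(1)$ for $d_p$. By Lemma~\ref{lem:nuclear}, the set $\pi(B_q(1))v$ is precompact for large $q$, and then $K(B_q(1),v)$ is compact. Since $S(k,\alpha,p,C)\subseteq S(k,\alpha,q,C)$ for $q\geq p$, we may replace $p$ by $q$.
\end{proof}

The next lemma combines Marchaud's inequality with the Hyers--Ulam argument, in the form given in \cite{Gaj91}.

\begin{lemma}\label{lem:second}
Let $\pi$ be bounded on $B_q(2)$, let $q'$ control $q$, and let $0<\alpha<1$ and $0<\sigma\leq2\alpha$. Suppose that $u\in V$ satisfies $\norm u\leq L$ and
\[
\norm{\Delta(s)u}\leq Lh^\alpha,\qquad\norm{\Delta(s')\Delta(s)u}\leq Lh^\sigma\qquad\text{for }s,s'\in B_q(h),\ 0<h\leq1.
\]
Then the following hold for $s\in B_q(1)$ and $y\in\g$, with $C$ independent of $u$ and $L$.
\begin{enumerate}
\item If $\sigma<1$, then $\norm{\Delta(s)u}\leq CL\ell_q(s)^\sigma$.
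\item If $\sigma>1$, then $u$ is differentiable, and
\[
\norm{d\pi(y)u}\leq CLq'(y),\qquad\norm{\Delta(s)d\pi(y)u}\leq CL\ell_q(s)^{\sigma-1}q'(y).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Iterating the identity $\Delta(s)=\frac12\Delta(s^2)-\frac12\Delta(s)^2$ gives
\[
\Delta(s)u=2^{-n}\Delta(s^{2^n})u-\sum_{j=0}^{n-1}2^{-j-1}\Delta(s^{2^j})^2u .
\]
If $s\in B_q(2^{-n})$, then $s^{2^j}\in B_q(2^{j-n})$, and the right side has norm at most $CL2^{-n\sigma}$.

(2): Put $F(y):=\Delta(\kappa(y))u$. For $q'(y),q'(z)\leq h\leq1$, write $\kappa(y+z)=\kappa(y)\kappa(z)r$ with $\ell_q(r)\leq h^2$. Then
\[
F(y+z)-F(y)-F(z)=\Delta(\kappa(y))\Delta(\kappa(z))u+\pi(\kappa(y)\kappa(z))\Delta(r)u
\]
has norm at most $CLh^\sigma$. As $\sigma>1$, the limit $A(y):=\lim_n2^nF(2^{-n}y)$ exists for all $y\in\g$. It is additive and satisfies
\[
\norm{F(y)-A(y)}\leq CLq'(y)^\sigma\quad\text{for }q'(y)\leq1.
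\]
Hence $A$ is bounded by $CL$ on $\{q'\leq1\}$, and so it is linear and continuous. The displayed estimate shows that $u$ is differentiable with $d\pi(y)u=A(y)$. For $s\in B_q(h)$ and $q'(y)\leq1$, we finally get
\[
h\norm{\Delta(s)A(y)}\leq\norm{\Delta(s)F(hy)}+CLh^\sigma\leq CLh^\sigma.\qedhere
\]
\end{proof}

\subsection{Gaining regularity}

\begin{prop}\label{prop:gain}
Let $v\in V^{k,\alpha}$, let $\alpha<\sigma<\frac32\alpha$ with $\sigma\neq1$, and let $U$ be an identity neighbourhood. Then $K(U,v)$ meets $V^{k,\sigma}$ if $\sigma<1$, and it meets $V^{k+1,\sigma-1}$ if $\sigma>1$.
\end{prop}
\begin{proof}
Choose $p_0$ as in Lemma~\ref{lem:hull}, so that $K:=K(B_{p_0}(1),v)$ is a compact subset of $S(k,\alpha,p_0,C)$. Let $p$ control $p_0$, with $B_p(1)\subseteq U$. Let $q$ control $p$ and be large enough for Lemma~\ref{lem:allscales} with $\beta:=\sigma-\alpha<\frac12$. With the measures of that lemma, put
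\[
w_i:=\sum_g\mu_i(g)\pi(g)v\in K\cap K(U,v).
\]
Let $w\in K\cap K(U,v)$ be the limit of a subsequence. Below, $\bx\in\g^k$ is arbitrary.

\claim{1}{For $u\in K$ and $s,s'\in B_p(1)$,
\begin{gather*}
\norm{D_\bx\Delta(s)u}\leq C\ell_p(s)^\alpha p(\bx),\\
\norm{\Delta(s')(D_\bx\Delta(s)u-\Delta(s)D_\bx u)}\leq C\ell_p(s')^\alpha\ell_p(s)p(\bx).
\end{gather*}}

By \eqref{eq:Ad}, we have $D_\bx\Delta(s)u-\Delta(s)D_\bx u=\pi(s)E$, where $E:=D_{\Ad(s\inv)\bx}u-D_\bx u$. Changing one component at a time, we write $E=\sum_{j=1}^kD_{\bx^j}u$. Here $p_0(\bx^j)\leq\ell_p(s)p(\bx)$, by Lemma~\ref{lem:control}(1),(2). The first estimate now follows from \eqref{eq:S1} and \eqref{eq:S2}. The second follows from \eqref{eq:S2}, because $\Delta(s')\pi(s)E=\pi(s)\Delta(s\inv s's)E$ and $\ell_{p_0}(s\inv s's)\leq\ell_p(s')$.

\claim{2}{If $h=2^{-n}\leq h_0$, $i\geq1/h$ and $s,s'\in B_q(h)$, then $\norm{\Delta(s')D_\bx\Delta(s)w_i}\leq Ch^\sigma q(\bx)$.}

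The vector in question is $(s\mu_i)(f)-\mu_i(f)$ for the function $f(g):=\Delta(s')D_\bx\pi(g)v$ on $B_q(1)$. Since $\pi(g)v\in K$, we have $\norm{f(g)}\leq Ch^\alpha q(\bx)$. If $g,gr\in B_q(1)$ and $\ell_p(r)\leq h^2$, then
\[
f(gr)-f(g)=\Delta(s')\pi(g)D_{\Ad(g\inv)\bx}\Delta(r)v
\]
has norm at most $Ch^{2\alpha}q(\bx)$, by Claim~1. So \eqref{eq:close} gives the bound $C(h^{\alpha+\beta}+h^{2\alpha})q(\bx)$, and the claim follows.

\smallskip
The two claims give $\norm{\Delta(s')\Delta(s)D_\bx w_i}\leq Ch^\sigma q(\bx)$. As $D_\bx$ is continuous on $K$, the same holds for $w$. After enlarging $C$, it holds for all $h\in(0,1]$ and $s,s'\in B_q(h)$. We conclude by applying Lemma~\ref{lem:second} to $u=D_\bx w$, with $L=Cq(\bx)$.
\end{proof}

Since smooth vectors are H\"older vectors, the following implies Theorem~\ref{D}.

\begin{theorem}\label{thm:holder}
If $v$ is a H\"older vector, then $K(U,v)$ contains a smooth vector for every identity neighbourhood $U$.
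\end{theorem}
\begin{proof}
Put $V^{k+}:=\bigcup_\alpha V^{k,\alpha}$. In Proposition~\ref{prop:gain} we can always take $\sigma>\frac43\alpha$. So finitely many applications of it, together with \eqref{eq:hull}, show that $K(U',v')$ meets $V^{(k+1)+}$ for every $v'\in V^{k+}$ and every identity neighbourhood $U'$.

We construct vectors $v_k\in V^{k+}$ and identity neighbourhoods $U_k$ such that the sets $K_k:=K(U_k,v_k)$ are compact, decrease with $k$, and satisfy $K_k\subseteq V^k$. Start with $v_0:=v$ and some $U_0\subseteq U$ given by Lemma~\ref{lem:hull}. Given $v_k$ and $U_k$, choose $U'$ with $U'U'\subseteq U_k$, and choose $v_{k+1}\in K(U',v_k)\cap V^{(k+1)+}$. Let $U_{k+1}\subseteq U'$ be given by Lemma~\ref{lem:hull} for $v_{k+1}$. Then $K_{k+1}\subseteq K_k$ by \eqref{eq:hull}.

The intersection $\bigcap_kK_k$ is nonempty, and its elements are smooth by \S\ref{sec:rep}.
\end{proof}

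\subsection{Superreflexive spaces}\label{sec:super}
Here uniform convexity takes the place of the concavity of entropy.

\begin{proof}[{\bf Proof of Theorem~\ref{E}}]
By Pisier's theorem \cite{Pi75}, we may renorm $V$ so that
\[
\norm{\tfrac12(u+u')}^r+c\norm{u-u'}^r\leq\tfrac12(\norm u^r+\norm{u'}^r)\quad\text{for all }u,u'\in V,
\]
with some $r\geq2$ and $c>0$. Let $v\in V$, and let $p$ be any seminorm such that $\norm{\pi(g)}$ is bounded on $B_p(1)$, say by $L$. It suffices to find a H\"older vector in $K(B_p(1),v)$. For $t\in[0,1]$, put
\[
\Phi_t(u):=\sup_{g\in B_p(1-t)}\norm{\pi(g)u}^r,\qquad a(t):=\min\{\Phi_t(u)\mid u\in K(B_p(t),v)\}.
\]
The minimum is attained at some $w_t$, because $\Phi_t$ is convex and continuous and $V$ is reflexive.

Let $0<h\leq1-t$ and $s\in B_p(h)$. Then $u:=\frac12(w_t+\pi(s)w_t)$ lies in $K(B_p(t+h),v)$. For $g\in B_p(1-t-h)$, both $g$ and $gs$ lie in $B_p(1-t)$. Hence $\norm{\pi(g)u}^r\leq a(t)-c\norm{\pi(g)\Delta(s)w_t}^r$, and therefore
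\[
a(t+h)\leq a(t)-cL^{-r}\norm{\Delta(s)w_t}^r .
\]
In particular, $a$ is nonincreasing. At a point $t\in(0,1)$ where $a$ is differentiable, we have $a(t)-a(t+h)\leq Ch$ for $0<h\leq1-t$. So $w_t$ is a H\"older vector with exponent $1/r$. The second assertion now follows from Theorem~\ref{D}.
\end{proof}

\section{Smooth means}\label{sec:means}

We use the notation of \S\ref{sec:diff}. The measures of Lemma~\ref{lem:onescale} are almost invariant only up to an error that is small in one fixed $C^k$-norm. We absorb this error by a second measure, the new error by a third, and so on. Lemma~\ref{lem:tame}(2) keeps the higher norms of the errors under control, so that the last error can be made small in any prescribed norm.

\begin{prop}\label{prop:reiter}
Let $G$ be any subgroup of $\Diff(M)$, and let $k\geq1$ and $\rho\in(0,\frac14]$. There are $K>k$ and $C,\alpha>0$ with the following property. Let $F\subseteq G\cap B_K(\frac12)$ be finite, let $W$ be an identity neighbourhood in $\Diff(M)$, and let $\delta>0$. Then there is a $\mu\in\Prob(G\cap B_k(\rho))$ such that, for each $s\in F$, there are random elements $a,b$ with laws $\mu,s\mu$ and
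\[
\mathbb P\big(a\inv b\notin W\text{ or }ba\inv\notin W\big)\leq C\ell_K(s)^\alpha+\delta .
\]
\end{prop}
\begin{proof}
Choose $K$ by Lemma~\ref{lem:tame}(4) for $k$ and $\eta=\frac1{14}$. Let $n_0\geq2/\rho$ be an integer, to be fixed in Claim~1 independently of $F,W,\delta$. Put $n_{i+1}:=n_i^2$.

We may assume that $F$ is symmetric and contains $1$. Starting from $A_{-1}=Q_0=\{1\}$, define finite subsets of $G$ by
\[
R_i:=\big(Q_i\inv FQ_i\cup A_{i-1}\inv A_{i-1}\big)\cap B_k(n_i^{-2}),\qquad A_i:=R_i^{n_i},\qquad Q_{i+1}:=Q_iA_i .
\]
All these sets contain $1$. By \eqref{eq:semigroup}, we have $A_i\subseteq B_k(1/n_i)$ and $Q_i\subseteq B_k(2/n_0)\subseteq B_k(\rho)$.

\claim{1}{For each $j\geq1$, we have $N_j\leq n_i^3$ on $Q_{i+1}$ for all sufficiently large $i$. If $n_0$ is large enough, independently of $F$, then $N_K\leq n_i^3$ on $Q_{i+1}$ for all $i\geq0$.}

Let $L_i$ be the maximum of $N_j$ on $F\cup R_i\cup Q_i$, so that $L_0=\max_FN_j$. In each of the products defining $A_i$, $Q_{i+1}$ and $R_{i+1}$, the $\ell_1$-lengths of the factors add up to at most $1$. Lemma~\ref{lem:tame}(2) therefore gives $L_{i+1}\leq c_jn_iL_i$, where $c_j\geq1$ depends only on $j$. Since $n_0\cdots n_{i-1}\leq n_i$, we get
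\[
L_{i+1}\leq L_0c_j^{i+1}n_i^2 .
\]
As $n_i=n_0^{2^i}$, the first assertion follows. For $j=K$, the number $L_0$ is bounded independently of $F$, by Lemma~\ref{lem:tame}(1). So it suffices to take $n_0\geq L_0c_K$. We now fix such an $n_0$.

\claim{2}{There are $\mu_i\in\Prob(R_i^{n_i-1})$ such that, for each $r\in R_i$, there are random elements $g,g'$, both with law $\mu_i$, such that $g'^{-1}rg\in R_{i+1}$ with probability at least $1-Cn_i^{-1/4}$. The constant $C$ does not depend on $F$ or $i$.}

Since $A_i\subseteq Q_{i+1}$, Claim~1 and the choice of $K$ give
\[
H_k(A_i,n_i^{-4})\leq C(n_i^7)^{1/14}=Cn_i^{1/2}.
\]
By Lemma~\ref{lem:onescale}, there is a $\mu_i$ that is $(Cn_i^{-1/4},n_{i+1}^{-2})$-close to $r\mu_i$ for $d_k$, for all $r\in R_i$. Write the corresponding random elements as $g'$ and $rg$. Both lie in $A_i$. When their distance is at most $n_{i+1}^{-2}$, the element $g'^{-1}rg$ thus lies in $R_{i+1}$.

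\claim{3}{For all sufficiently large $l$, there is a $\nu\in\Prob(R_l^{n_l-1})$ with the following property. For each $r\in R_l$, there are random elements $g,g'$, both with law $\nu$, such that with probability at least $1-\delta$ we have $a(g'^{-1}rg)a\inv\in W$ for all $a\in Q_{l+1}$.}

Choose $j$ and $\rho'>0$ with $B_j(\rho')\subseteq W$, and put $e:=3C_j+1$, with $C_j$ from Lemma~\ref{lem:tame}. Apply Lemma~\ref{lem:tame}(4) with $j$ and $\eta=1/(2e+6)$. By the first part of Claim~1, we get $H_j(A_l,n_l^{-e})\leq C'n_l^{1/2}$ for large $l$, where $C'$ does not depend on $l$. For large $l$, Lemma~\ref{lem:onescale} thus provides a measure $\nu$ that is $(\delta,n_l^{-e})$-close to each $r\nu$ for $d_j$.

If $\ell_j(r')\leq n_l^{-e}$ and $a\in Q_{l+1}$, then Claim~1 and Lemma~\ref{lem:tame}(3) give
\[
\ell_j(ar'a\inv)\leq C_jn_l^{3C_j-e}=C_j/n_l\leq\rho'
\]
for large $l$. This proves the claim.

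\smallskip
Fix such an $l$, and replace $\mu_l$ by $\nu$. Put $\mu:=\mu_0*\dots*\mu_l\in\Prob(Q_{l+1})$.

\claim{4}{Let $s\in F$ and $i\leq l$, and suppose that $g\inv sg\in R_i$ for all $g\in Q_i$. Then there are $a,b$ as in the proposition for which the probability in question is at most $Cn_i^{-1/4}+\delta$. If $i=l$, it is at most $\delta$.}

For $t<i$, choose $g_t=g_t'$ independently with laws $\mu_t$. Put
\[
r_i:=(g_0\cdots g_{i-1})\inv s(g_0\cdots g_{i-1})\in R_i.
\]
For $t=i,\dots,l$ in turn, choose $(g_t,g_t')$ conditionally on the past as follows. If $r_t\in R_t$, use Claim~2 (for $t<l$) or Claim~3 (for $t=l$) with $r=r_t$. Otherwise, choose $g_t=g_t'$ with law $\mu_t$. Then put $r_{t+1}:=g_t'^{-1}r_tg_t$.

Given the past, $g_t$ and $g_t'$ each have law $\mu_t$. So $a:=g_0'\cdots g_l'$ and $b:=sg_0\cdots g_l$ have laws $\mu$ and $s\mu$. By construction, $b=ar_{l+1}$. Outside an event of probability at most $\delta+\sum_{i\leq t<l}Cn_t^{-1/4}$, both $a\inv b=r_{l+1}$ and $ba\inv=ar_{l+1}a\inv$ lie in $W$. This gives the claim.

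\smallskip
By Claim~1 and Lemma~\ref{lem:tame}(3), there is an $e_0$, independent of $F$ and $i$, such that
\[
\ell_k(g\inv sg)\leq n_i^{e_0-2}\ell_K(s)\quad\text{for all }g\in Q_i.
\]
So Claim~4 applies whenever $\ell_K(s)\leq n_i^{-e_0}$. If this holds for $i=l$, we are done. If $n_{i+1}^{-e_0}<\ell_K(s)\leq n_i^{-e_0}$ for some $i<l$, then $n_i^{-1/4}\leq\ell_K(s)^\alpha$ for $\alpha:=1/(8e_0)$, and we are again done. If $\ell_K(s)>n_0^{-e_0}$, the assertion is trivial for $C$ large.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{A}}]
Let $U$ be an identity neighbourhood in $G$, and choose another one, $U'$, with $U'U'\subseteq U$. Choose $k$ and $\rho$ with $G\cap B_k(\rho)\subseteq U'$. The measures of Proposition~\ref{prop:reiter} form a net indexed by $(F,W,\delta)$. Let $m_0\in\UC(G)^*$ be a weak-$*$ cluster point. It is a mean supported in $U'$, and the definition of $\UC(G)$ gives
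\[
\norm{s.m_0-m_0}\leq2C\ell_K(s)^\alpha\quad\text{for }s\in G\cap B_K(\tfrac12).
\]

The elements of $\UC(G)^*$ with norm continuous orbit maps form a closed invariant subspace. On it, $G$ acts by a continuous isometric representation, and $m_0$ is a H\"older vector of this representation. By Theorem~\ref{thm:holder}, there is a smooth vector $m\in K(U',m_0)$. The means supported in $U$ form a closed convex set containing $U'.m_0$, so $m$ is one of them.
\end{proof}

\section{G\aa rding's theorem and its limits}

In this section, $G$ is a Lie subgroup of $\Diff(M)$.

\subsection{Averaging orbit maps}
We write $\pi^*(g):=\pi(g\inv)^*$ and $\pi^{**}(g):=\pi(g)^{**}$. These representations need not be continuous. Smoothness of their vectors refers to the norm topology.

\begin{proof}[{\bf Proof of Theorem~\ref{B}}]
Choose a seminorm $p$ on $\g$ such that $\pi$ is bounded on $B_p(3)$. Put $\chi:=\min(1,\max(0,2-\ell_p))$. For $v\in V$ and $\lambda\in V^*$, the function
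\[
f_{\lambda,v}(g):=\chi(g)\lambda(\pi(g)v)
\]
is bounded by $C\norm\lambda\norm v$. For $s\in B_p(1)$ and all $g\in G$, it satisfies
\[
|f_{\lambda,v}(gs)-f_{\lambda,v}(g)|\leq C\norm\lambda\big(\norm{\Delta(s)v}+\ell_p(s)\norm v\big).
\]
Hence $f_{\lambda,v}\in\UC(G)$. Since $\UC(G)$ is invariant under inversion, it also contains $\check f_{\lambda,v}(g):=f_{\lambda,v}(g\inv)$. We obtain bounded, weak-$*$ continuous linear maps
\begin{align*}
T_v&\co\UC(G)^*\to V^{**},&(T_vm)(\lambda)&:=m(f_{\lambda,v}),\\
T^\lambda&\co\UC(G)^*\to V^*,&(T^\lambda m)(v)&:=m(\check f_{\lambda,v}).
\end{align*}
They send the point mass at $g\in B_p(1)$ to $\pi(g)v$ and $\pi^*(g)\lambda$, respectively.

Let $U\subseteq B_p(\frac12)$ be a symmetric identity neighbourhood, and let $m$ be a mean supported in $U$ as in Theorem~\ref{A}. By weak-$*$ continuity,
\[
\pi^{**}(g)T_vm=T_v(g.m),\qquad\pi^*(g)T^\lambda m=T^\lambda(g.m)\qquad\text{for }g\in B_p(\tfrac12).
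\]
So the orbit maps of $T_vm$ and $T^\lambda m$ are smooth near $1$, and hence everywhere. Moreover, $T_vm$ lies in the weak-$*$ closure of $K(U,v)$ in $V^{**}$, and
\[
\norm{T_vm-v}\leq\sup_{g\in U}\norm{\Delta(g)v},\qquad|(T^\lambda m-\lambda)(v)|\leq\norm\lambda\sup_{g\in U}\norm{\Delta(g)v}.
\]
Letting $U$ shrink proves (1) and (3).

(2): The predual $V$ of a von Neumann algebra is the range of an $L$-projection $P$ on $V^{**}$, that is, of a projection with $\norm z=\norm{Pz}+\norm{z-Pz}$. An $L$-projection is determined by its range. For both facts, see \cite[\S I.1 and \S IV.1]{HWW93}. Hence $P$ commutes with the isometries $\pi^{**}(g)$. So $PT_vm\in V$ is smooth, and $\norm{PT_vm-v}\leq\norm{T_vm-v}$.

(4): Smooth vectors have finite order, by \eqref{eq:ftc}. Conversely, let $v$ have finite order. After enlarging $p$, its orbit map is uniformly continuous on $B_p(1)$ for $d_p$. By Lemma~\ref{lem:nuclear}, the set $K(U,v)$ is compact for small $U$. It is then weak-$*$ closed in $V^{**}$, so that $T_vm\in V^\infty$.
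\end{proof}

The following is an analogue of the cocycle lemma for $G=\RR$ in \cite[\S4.3]{MN18}.

\begin{corollary}
Let $\pi$ be a continuous representation of $G$ on a reflexive Banach space $V$. Then every continuous $1$-cocycle $c\co G\to V$ is cohomologous to a smooth one.
\end{corollary}
\begin{proof}
The formula $g.(v,t):=(\pi(g)v+tc(g),t)$ defines a continuous representation on $V\oplus\RR$. By Theorem~\ref{B}(1), it has a smooth vector of the form $(v,1)$. Then $g\mapsto c(g)+\pi(g)v-v$ is smooth.
\end{proof}

\subsection{A representation without differentiable vectors}\label{sec:failure}
We use a variant of the Arens--Eells space \cite{AE56}.

\begin{proof}[{\bf Proof of Theorem~\ref{C}}]
For $n\geq1$, let $O_n\subseteq G$ be the ball $B_p(4^{-n})$ for $p=p_n|_\g$. It is an identity neighbourhood in $G$ contained in $B_1(1)$. If $O_n$ were bounded in every $C^k$-norm, it would be relatively compact in $\Diff(M)$, by the Arzel\`a--Ascoli theorem. The closed subgroup $G$ would then be locally compact, hence finite dimensional. So $O_n$ is unbounded for some norm $\norm\cdot_{k_n}$.

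Define a continuous left invariant pseudometric on $G$ by
\[
d(a,b):=\sum_{n\geq1}2^{-n}\min(1,d_{k_n}(a,b)).
\]
Let $\mathcal F$ be the set of functions $f\co G\to[-1,1]$ that are $1$-Lipschitz for $d$. Let $V$ be the Hausdorff completion of the space of finitely supported signed measures on $G$ for the seminorm $\norm\nu:=\sup_{f\in\mathcal F}|\nu(f)|$. Point masses have norm $1$, and the point masses at $a$ and $b$ are at distance at most $d(a,b)$. So left translation defines a continuous isometric representation $\pi$ on $V\neq0$.

Let $u$ be a $C^1$-vector. Then $\norm{d\pi(x)u}\leq Cp_j(x)$ for some $j$ and $C$. By \eqref{eq:ftc},
\[
\norm{\Delta(s)u}\leq C4^{-n}\quad\text{for }s\in O_n\text{ and }n\geq j.
\]
Fix $n\geq j$ and $\varepsilon>0$. Choose a signed measure $\nu$ with finite nonempty support $F$ such that $\norm{u-\nu}\leq\varepsilon$. The set $FB_{k_n}(1)F\inv$ is bounded for $\norm\cdot_{k_n}$, so some $s\in O_n$ lies outside it. The function
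\[
\chi(g):=\max\big(0,1-d_{k_n}(F,g)\big)
\]
equals $1$ on $F$, vanishes on $sF$, and is $2^n$-Lipschitz for $d$. For $f\in\mathcal F$, we thus have $\chi f\in(2^n+1)\mathcal F$ and $\nu(f)=(\nu-s\nu)(\chi f)$. Therefore
\[
\norm u\leq\varepsilon+(2^n+1)\norm{\nu-s\nu}\leq\varepsilon+(2^n+1)(2\varepsilon+C4^{-n}).
\]
Letting first $\varepsilon\to0$ and then $n\to\infty$, we obtain $u=0$.
\end{proof}

\end{document}
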